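# Reweighting Outcomes: Correctness and Incorrectness Reasoning about Rare Bugs in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bug-finding analyses stay small by discarding program paths, a step that Outcome Logic models as dropping outcomes. In a probabilistic program, every discarded path takes probability with it. We show that dropping is nevertheless sufficient, provided the survivors are reweighted.

Consider any analysis domain in which a set of paths can be efficiently pruned to $b$ paths without losing a bug. Given a recursive, nondeterministic program that reads $n$ random bits, and a bound on its running time, we construct in randomized polynomial time a weighted suite of $O(b^2n^2/\varepsilon^2)$ inputs. This one suite gives the probability of failure within a factor $1\pm\varepsilon$, for every initial state and every postcondition of the domain, however small that probability is. It therefore justifies both correctness and incorrectness triples.

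The case $b=1$ contains the recent approximation schemes for counting context-free words and models of DNNF circuits. Larger $b$ gives approximation schemes for affine, machine-integer, timing and uninterpreted programs.

> *"Program testing can be used to show the presence of bugs, but never to show their absence!"* – Dijkstra [1970]

## 1 Introduction

An analysis that looks for bugs need not follow every path. O'Hearn [2020] built Incorrectness Logic around this freedom. Zilberstein, Dreyer and Silva [2023] then introduced Outcome Logic (OL), which handles correctness and incorrectness together, for both nondeterministic and probabilistic programs. In OL, a path is discarded by *dropping an outcome*, that is, by weakening $P\oplus Q$ to $P\oplus\top$. They left open whether this is enough to make analyses scale.

We study the complexity-theoretic form of that question. For the *existence* of bugs, many domains have a classical answer: almost all paths are redundant. For example, the paths of an affine program are matrices, and a linear basis of them exposes every violated affine assertion. For the *probability* of a bug, there are three further problems.

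***Mass.*** A redundant path still has probability. The failure probability may be spread over exponentially many paths, and computing it exactly is #P-hard.

***Rarity.*** Random testing gives additive error. It cannot feasibly tell a failure probability of $2^{-60}$ from one of $2^{-128}$, or from zero.

***Nondeterminism.*** One random input may have exponentially many executions, but must be counted only once. With recursion, these executions divide the input among procedure calls in incompatible ways. Even for programs with no data, this is the problem of counting the words of an ambiguous grammar, for which a fully polynomial randomized approximation scheme (FPRAS) was found only recently [Meel and de Colnet 2026].

We show that the redundancy check of a non-probabilistic analysis is all that is needed to solve these problems. The *breadth* of a domain is the largest number of paths among which none is redundant. Our main result is the following (Theorem 3.4).

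> If a domain has polynomial breadth and a polynomial-time redundancy check, then one can compute in randomized polynomial time a weighted set of inputs that preserves every time-bounded failure probability of a program within a factor $1\pm\varepsilon$.

The paper makes the following contributions.

- We define breadth for arbitrary analysis domains (Section 3) and prove the main theorem for all decomposable circuits (Section 4). The central step is a concentration argument that lets each subprogram be sparsified once and reused in every context.
- We derive correctness and incorrectness triples from a single suite. We also remove the time bound for iterative programs over domains of finite height (Section 5).
- We instantiate the theorem to six domains (Section 6).
- We show that suites need $b$ inputs, that natural strengthenings are NP-hard, and that the result cannot be obtained by compiling failure sets into the circuits handled by earlier schemes (Section 7).

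Section 8 discusses related work. Proofs omitted from the main text are given in full in the appendices.

## 2 Overview: From Redundant Paths to Rare Bugs

### 2.1 Dropping Outcomes

In the following program, $y\in\mathbb Q^d$ is an error vector. In each round the environment may inject a fault, and then a coin selects a linear update.

$$\mathsf{for}\ i=1,\dots,n\ \mathsf{do}\ \big((\mathsf{skip}+y:=y+v_i)\,;\ \mathsf{if\ flip\ then}\ y:=A_iy\ \mathsf{else}\ y:=B_iy\big)$$

The postcondition $u\cdot y=0$ says that no error is visible. We want the probability, over the coins, that *some* pattern of faults violates it. Errors can be erased or can cancel, so this probability can be exponentially small.

Each of the $4^n$ paths acts as a $(d+1)\times(d+1)$ matrix. At most $(d+1)^2$ of these span the rest, and they decide whether a bug exists, for every $u$ and every initial state. They say almost nothing about its probability.

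### 2.2 Reweighting Outcomes

Take a weighted list of paths, and repeatedly remove a spanning subset from it. If a path survives many rounds, then each bug that it exposes is also exposed in every one of those rounds. Such a path contributes only a small fraction of any failure probability. We can keep it with a small probability $q$ and multiply its weight by $1/q$. Paths that alone witness a rare bug are removed early, and we keep them with certainty.

This is the principle behind cut and code sparsifiers. Without nondeterminism, it would suffice to apply it after each command.

### 2.3 Counting Each Input Once

With nondeterminism, adding up path weights overcounts inputs. We cannot fix one execution per input as we go, because different executions of a procedure matter to different callers. Instead we retain at most $b$ *basic* executions per input, chosen so that the parts of a basic execution are basic. Only at the end do we select one, namely the one that witnesses the rarest bugs.

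Whether an execution is basic depends on the whole input in an uncontrolled way. So a sample of a procedure's executions must do more than preserve that procedure's failure probabilities. We prove that it does enough, by tracking the weight of every possible *partial* execution throughout the algorithm.

## 3 Programs, Tests, and Breadth

We use the command language of OL, extended with mutually recursive procedures $X$ and a random input:

$$C::=\mathbf 0\mid\mathbf 1\mid C_1;C_2\mid C_1+C_2\mid C^\star\mid c\mid \mathsf{read}\,0\mid\mathsf{read}\,1\mid X .$$

Here $c$ ranges over a set $\mathsf{Act}$ of atomic commands. The command $\mathsf{read}\,v$ consumes the next input bit, and blocks unless that bit is $v$. A fair coin flip is thus $(\mathsf{read}\,0;C_0)+(\mathsf{read}\,1;C_1)$.

Read as a grammar, a program generates a set of *traces*, which are words of atomic commands and reads. The *effect* of a trace is the word in $\mathsf{Act}^*$ obtained by erasing the reads. Fix $n,T\ge1$. A *run on* $x\in\{0,1\}^n$ is a trace of length at most $T$ whose reads spell a prefix of $x$.

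We identify a potential bug with the set of effects that expose it.

**Definition 3.1 (Test Family).** A *test family* on a set $D$ is a collection of subsets, called *tests*, that contains $\emptyset$ and $D$ and is closed under unions.

- A set $S\subseteq D$ *covers* $e\in D$ if every test containing $e$ meets $S$.
- A set is *irredundant* if no member is covered by the others.
- The *breadth* is the largest size of an irredundant set.
- The *height* is the largest length of a sequence in which no element is covered by its predecessors.

Breadth is at most height. Any collection of sets generates a test family, and covering by a nonempty set can be checked on the generators.

Covering is transitive. Given a finite set $S$, go through it in a fixed order and delete each element that is covered by the other remaining ones. The result, $\mathsf{prune}(S)$, is irredundant and meets the same tests as $S$.

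**Definition 3.2 (Domain).** A *domain* is a test family on $\mathsf{Act}^*$ such that $\{\pi\mid u\pi v\in U\}$ is a test for every test $U$ and all words $u,v$. A *backward domain* needs this only for empty $v$.

For example, suppose that commands have a semantics $[\![c]\!]:\Sigma\to2^\Sigma$. For a state $\sigma$ and an assertion $Q$, let

$$U(\sigma,Q)=\{\pi\mid\text{some state in }[\![\pi]\!](\sigma)\text{ violates }Q\}.$$

If $Q$ ranges over a class closed under weakest liberal preconditions, these sets generate a domain. Indeed, $u\pi v\in U(\sigma,Q)$ iff $\pi\in U(\sigma',\mathsf{wlp}(v,Q))$ for some $\sigma'\in[\![u]\!](\sigma)$.

**Definition 3.3 (Suite).** Let $\mathsf{Fail}(U)$ be the set of inputs that have a run with effect in $U$, and let $\mu(U)=2^{-n}|\mathsf{Fail}(U)|$. An *$\varepsilon$-suite* is a weighting $\nu:\{0,1\}^n\to\mathbb Q_{\ge0}$ such that, for every test $U$,

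$$(1-\varepsilon)\,\mu(U)\ \le\ \nu(\mathsf{Fail}(U))\ \le\ (1+\varepsilon)\,\mu(U).$$

Its *size* is the number of inputs with nonzero weight.

**Theorem 3.4 (Reweighting).** *Let $C$ be a program, let $\varepsilon,\eta\in(0,1)$, and let a domain of breadth at most $b$ be given by an oracle for covering. There is a randomized algorithm that runs in time polynomial in $|C|,n,T,b,1/\varepsilon$ and $\log(1/\eta)$ and, with probability at least $1-\eta$, outputs an $\varepsilon$-suite of size*

$$O\big(\varepsilon^{-2}\,bn\,(bn+\log(1/\eta))\big).$$

*With each input $x$ of the suite, it outputs at most $b$ runs on $x$ whose effects cover those of all runs on $x$. If $C$ has no procedures, a backward domain suffices.*

The size depends neither on $C$ nor on $T$. The attached runs decide whether $x\in\mathsf{Fail}(U)$. So whenever covering and membership in $U$ are decidable in polynomial time, the theorem gives an FPRAS for $\mu(U)$, with $n$, $T$ and $b$ in unary.

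## 4 Sparsifying Outcomes

### 4.1 Circuits with Tests

We prove the theorem in a setting that abstracts from programs.

**Definition 4.1 (Circuit).** A *circuit* is a rooted acyclic graph of gates. Each gate $g$ has a *scope* $\mathsf{sc}(g)\subseteq\{1,\dots,n\}$, and the root has full scope. There are three kinds of gates.

1. A *leaf* either reads $x_i=v$ and has scope $\{i\}$, or reads nothing and has empty scope.
2. A *sum* has one or more children, all with the same scope as itself.
3. A *product* has two children. Their scopes partition its scope, and the subcircuits rooted at them share no gate.

We write $N$ for the number of gates plus the number of wires.

A *derivation* of $g$ is a tree obtained by starting at $g$ and following one child of each sum and both children of each product. It uses no gate twice, and it reads exactly one assignment to $\mathsf{sc}(g)$. A *context* is a derivation of a gate $h$ with its subtree at some gate $g$ replaced by a hole. Filling the hole of a context $\kappa$ with any derivation $e$ of $g$ gives a derivation $\kappa[e]$ of $h$.

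**Definition 4.2 (Tested Circuit).** A *tested circuit* has a test family on the derivations of each gate, such that $\{e\mid\kappa[e]\in U\}$ is a test for every context $\kappa$ and test $U$ at the relevant gates. It has breadth at most $b$ if all these families do.

For a test $U$ at $g$, let $\mathsf{Fail}(U)$ be the set of assignments read by members of $U$. Let $\mu(U)$ be its density in $\{0,1\}^{\mathsf{sc}(g)}$. Suites are defined as before, using the tests at the root.

**Lemma 4.3 (Compilation).** *In the setting of Theorem 3.4, one can in polynomial time either determine that there are no runs, or construct a tested circuit of breadth at most $b$ with the following properties. Each derivation has an effect. The tests at each gate are the preimages of the domain's tests. The root derivations that read $x$ have exactly the effects of the runs on $x$.*

The construction is a parsing table (Appendix A). From now on, fix a tested circuit of breadth at most $b$, with an oracle for covering.

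### 4.2 Basic Derivations

For each gate $g$ and assignment $x$ to its scope, we define a set $B_g(x)$ of derivations that read $x$.

- At a leaf, it contains the leaf if the leaf reads $x$, and is empty otherwise.
- At a sum, apply $\mathsf{prune}$ to the derivations that continue with a member of $B_{g'}(x)$ for some child $g'$.
- At a product, apply $\mathsf{prune}$ to $B_{g'}(x')\times B_{g''}(x'')$, where $x'$ and $x''$ are the restrictions of $x$ to the children's scopes.

Members of these sets are called *basic*. Every subtree of a basic derivation is basic, and $B_g(x)$ is computable deterministically in polynomial time.

**Lemma 4.4 (Bases).** *The set $B_g(x)$ has at most $b$ members and covers every derivation of $g$ that reads $x$.*

*Proof.* We use induction on $g$. Pruning gives the size bound and preserves covering, so only products need an argument. Suppose that $(e',e'')\in U$ reads $x$. The set $\{f\mid(f,e'')\in U\}$ is a test containing $e'$, so it contains some $f'\in B_{g'}(x')$. The same argument on the right gives $f''\in B_{g''}(x'')$ with $(f',f'')\in U$. ∎

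### 4.3 Strengths and Thinning

For a weighting $w$, we write $w(U)$ for the total weight in $U$.

**Lemma 4.5 (Strengths).** *Let $w$ be a positive weighting of a finite set in a test family of breadth at most $b$. In polynomial time, one can compute numbers $\lambda(e)$ such that:*

- **(S1)** *$w(e)\le\lambda(e)\le w(U)$ for every test $U$ containing $e$.*
- **(S2)** *The elements with $\lambda(e)\le\theta$ have total weight at most $b\theta$, for every $\theta>0$.*

To *thin $w$ at rate $K$*, let $q(e)$ be the least power of two that is at least $\min(1,Kw(e)/\lambda(e))$. Keep each $e$ independently with probability $q(e)$, and give it weight $w(e)/q(e)$. By construction,

$$q(e)<1\quad\text{implies}\quad w(e)/q(e)\le\lambda(e)/K.\tag{1}$$

**Lemma 4.6 (Size).** *Suppose that all weights are at least $2^{-n}$ and their total is at most $2^\ell$, where $\ell\in\mathbb N$. Then thinning keeps at most $8Kb(n+\ell+1)$ elements, except with probability $\exp(-K)$.*

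Both lemmas are proved in Appendix B.

### 4.4 The Algorithm

List the gates as $g_1,\dots,g_m$, with children before parents and the root last. Given $\delta\in(0,1]$ and $\eta\in(0,1)$, put

$$K=\left\lceil19\,b^3N^2\delta^{-2}\big(6bN+\ln(1/\eta)\big)\right\rceil.$$

The procedure $\mathsf{Sweep}(\delta,\eta)$ does the following at each gate in turn.

1. Form the *candidates*. These are the basic derivations whose immediate subtrees were all kept. A candidate's weight is the product of the weights of those subtrees. A leaf $g$ has weight $2^{-|\mathsf{sc}(g)|}$.
2. At the root, output the weighted candidates. At any other gate, thin them at rate $K$.

It aborts if the candidates at a gate weigh more than $2b$ in total. It also aborts if thinning exceeds the bound of Lemma 4.6 for $\ell=\lceil\log_2 2b\rceil$.

All weights are powers of two and are at least $2^{-n}$. Whether a derivation is basic can be checked by computing $B_g(x)$. Hence the procedure always runs in polynomial time.

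**Theorem 4.7 (Concentration).** *Fix in advance at most $2^{b(N+1)}$ pairs $(c,V)$, where $V$ is a root test and $c$ maps basic root derivations to $[0,1]$ and vanishes outside $V$. With probability at least $1-\eta$, $\mathsf{Sweep}(\delta,\eta)$ outputs a weighting $w$ such that every pair satisfies*

$$\Big|\sum_e c(e)\,w(e)-2^{-n}\sum_e c(e)\Big|\ \le\ \delta\,\mu(V).$$

The functions $c$ are arbitrary, and the algorithm does not need to know them.

The proof is in Appendix C. Its idea is as follows. The influence of a candidate $f$ is its weight times the current weight of the contexts that complete it. Inductively, the latter is at most $2b$ times the probability that *some* context completes $f$ to a failure. That probability is an average of indicators of tests at the gate of $f$, so (S1) controls it.

### 4.5 From Derivations to Inputs

**Theorem 4.8 (Suites for Circuits).** *For a tested circuit of breadth at most $b$, an $\varepsilon$-suite of size $O(\varepsilon^{-2}bn(bn+\log(1/\eta)))$ can be computed with probability at least $1-\eta$, in time polynomial in $N,b,1/\varepsilon$ and $\log(1/\eta)$.*

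The proof has three steps (Appendix D). A first sweep ranks derivations by the rarity of the tests that contain them, which selects one basic derivation for each input. A second sweep estimates the weight of the selected derivations. A last thinning, on inputs, gives the size bound.

Theorem 3.4 follows from Lemma 4.3, Lemma 4.4 and Theorem 4.8. If there are no runs, the empty suite works.

## 5 Correctness and Incorrectness via Suites

### 5.1 Outcome Triples

For a fixed input $x$, the runs on $x$ take a state $\sigma$ to a set of final states. In nondeterministic OL, this set satisfies $Q\vee\top^\oplus$ if all its members satisfy $Q$. Otherwise it satisfies $\overline Q\oplus\top$.

A uniformly random $x$ gives a distribution over such sets, to which the probabilistic assertions of OL apply. For a state assertion $P$, write $\vDash\langle P\rangle\,C\,\langle\varphi\rangle$ if this distribution satisfies $\varphi$ for every $\sigma\vDash P$.

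Suppose that the sets $U(\sigma,Q)$ are tests. Let $\nu$ be a suite, and let $R_x$ be the runs attached to $x$. Define

$$\mathsf{est}(\sigma,Q)=\sum_x\nu(x)\cdot\Big[\ \sigma\not\vDash\bigwedge_{\pi\in R_x}\mathsf{wlp}(\pi,Q)\ \Big].$$

**Corollary 5.1 (One Suite, Both Triples).** *If $\nu$ is an $\varepsilon$-suite, then the following rules are sound for all $P$, $Q$ and $p$:*

$$\frac{\forall\sigma\vDash P.\ \ \mathsf{est}(\sigma,Q)\le(1-\varepsilon)p}{\langle P\rangle\ C\ \langle\,\mathbb P[Q\vee\top^\oplus]\ge1-p\,\rangle}\qquad\qquad\frac{\forall\sigma\vDash P.\ \ \mathsf{est}(\sigma,Q)\ge(1+\varepsilon)p}{\langle P\rangle\ C\ \langle\,\mathbb P[\overline Q\oplus\top]\ge p\,\rangle}$$

*Conversely, each conclusion implies its premise with the sign of $\varepsilon$ reversed.*

*Proof.* We have $\mathsf{est}(\sigma,Q)=\nu(\mathsf{Fail}(U(\sigma,Q)))$. The two conclusions say that $\mu(U(\sigma,Q))$ is at most $p$ and at least $p$, respectively, for all $\sigma\vDash P$. Apply Definition 3.3. ∎

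Thus $\mathsf{est}$ is an approximate weakest precondition built from polynomially many ordinary ones. Taking $p=0$ in the left rule loses nothing: a suite that shows no bug shows that no run has one. The right rule with $P=\mathsf{true}$ expresses a quantitative manifest error.

### 5.2 Unbounded Loops

Let the input now be an infinite sequence of fair bits. Let $\mu_\infty(U)$ be the probability that some trace, of any length, reads a prefix of the input and has its effect in $U$.

Say that $C$ has *reading scale* $\tau\in\mathbb N$ if, for all $k\ge1$, the probability that some trace reads a prefix longer than $k\tau$ is at most $2^{-k}$. For example, suppose that all branching is by coin flips, and that the expected number of flips from each program point is at most $\tau/2$. Then Markov's inequality, applied repeatedly, gives reading scale $\tau$. Nondeterministic loops that read nothing are unrestricted.

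**Theorem 5.2 (Unbounded Loops).** *Let $C$ have no procedures and have reading scale $\tau\ge1$. Over a backward domain of height at most $H$, a suite that approximates every $\mu_\infty(U)$ within a factor $1\pm\varepsilon$ can be computed with probability at least $1-\eta$, in time polynomial in $|C|,H,\tau,1/\varepsilon$ and $\log(1/\eta)$.*

The proof is in Appendix E.

## 6 Domains of Polynomial Breadth

The following domains are familiar from non-probabilistic analysis. As is usual there, they have no data-dependent guards. Control is determined by coins, nondeterministic choices and procedure calls.

**Theorem 6.1 (Instances).** *Each domain below has a polynomial-time covering check and the stated breadth. Its time-bounded failure probabilities therefore admit an FPRAS, and Corollary 5.1 applies. The first five allow recursion. The last is a backward domain, for a fixed postcondition.*

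| Commands | Postconditions | Breadth at most |
|---|---|---|
| Union-preserving maps on $d$ dataflow facts | Given facts are absent | $d^2$ |
| Affine assignments to $d$ rationals | Affine equalities | $(d+1)^2$ |
| Affine assignments to $d$ words of $k$ bits | Affine equalities modulo $2^k$ | $k(d+1)^2$ |
| $y_i:=\max_j(y_j+c_j)$ on $d$ clocks, with binary constants | Deadlines $y_i\le\theta_i$ | $d^2$ |
| Permutations of $d$ cells | The net permutation lies in a coset | $1+\log_2d!$ |
| Assignments of uninterpreted terms to $d$ variables | Herbrand equalities | $d+1$ |

*Proof.* Write $M_\pi$ for the relation, matrix or permutation denoted by $\pi$.

***Dataflow facts*** [Reps et al. 1995]. The tests are generated by the conditions $(i,j)\in M_\pi$. Placing $\pi$ in a context turns such a condition into a disjunction of others. A nonempty $S$ covers $\pi$ iff $M_\pi$ is contained in the union of the relations of $S$. In an irredundant set with at least two members, each member has a pair that the others lack.

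***Affine programs*** [Karr 1976; Müller-Olm and Seidl 2004, 2007]. The tests are the conditions $M_\pi\notin L$, where $L$ is a submodule of the $(d+1)\times(d+1)$ matrices. They include the sets $U(\sigma,Q)$. They are closed under contexts because $M\mapsto M_vMM_u$ is linear. Covering is membership in a span, which amounts to solving a linear system over $\mathbb Q$ or $\mathbb Z/2^k$. An irredundant set gives a strictly increasing chain of spans. Each step raises the dimension over $\mathbb Q$, and at least doubles the cardinality over $\mathbb Z/2^k$.

***Clocks.*** Here $M_\pi$ is a max-plus matrix, and the tests are generated by the conditions $M_\pi[i,j]>\theta$. A context turns such a condition into a disjunction of others, with shifted thresholds. Covering is comparison with the entrywise maximum. In an irredundant set with at least two members, each member is the unique maximizer of some entry.

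***Permutations.*** The tests are generated by complements of cosets, and two-sided translates of cosets are cosets. Covering is membership in the least coset containing $S$, which is decidable in polynomial time [Furst et al. 1980]. After the first element, each uncovered element at least doubles that coset.

***Herbrand equalities*** [Müller-Olm et al. 2005]. States assign ground terms, over infinitely many constants. Fix a conjunction $Q$ of equations. The sets $U(\sigma,Q)$ generate a backward domain, since prefixing a word only changes $\sigma$.

Each $\mathsf{wlp}(\pi,Q)$ is a system of equations of polynomial size when subterms are shared. Covering is entailment between such systems. It is decided by unifying the hypotheses [Paterson and Wegman 1978] and comparing the two sides of each conclusion. Adding a system that is not entailed either binds a further variable or makes the conjunction unsatisfiable. This can happen at most $d+1$ times. ∎

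Except for clocks, the same arguments bound the height by the stated number plus one, so Theorem 5.2 applies. Polynomial equalities of fixed degree $r$ are handled by letting affine commands act on the $\binom{d+r}{r}$ monomials of degree at most $r$.

## 7 The Limits of Reweighting

The size of a suite must grow with the breadth.

**Proposition 7.1 (Breadth Is Necessary).** *If a domain has an irredundant set of size $b\ge2$, then some program reading $\lceil\log_2b\rceil$ bits has no $\varepsilon$-suite of size less than $b$, for any $\varepsilon<1$.*

*Proof.* Let the set be $\pi_1,\dots,\pi_b$. The program runs $\pi_i$ on the $i$th input and blocks on all remaining inputs. Some test contains $\pi_i$ and no other $\pi_j$. Only the $i$th input fails that test, so it must have positive weight. ∎

Our failure probability asks whether an input *can* trigger a bug. It is therefore an upper bound for schedulers that cannot see future coins, so correctness triples remain valid for them. Incorrectness triples need not. Part 3 below shows that this gap cannot be closed efficiently.

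**Proposition 7.2 (Hardness).** *The following hold for loop-free affine programs.*

1. *Computing the failure probability exactly is #P-hard.*
2. *The probability of not failing has no FPRAS unless NP = RP.*
3. *The same is true of the maximal failure probability over schedulers that cannot see future coins.*
4. *The same is true of the failure probability if postconditions $y\ne\theta$ are allowed.*

With only the two trivial tests at each gate, Theorem 4.8 counts the models of a smooth circuit in decomposable negation normal form (DNNF). The general case cannot be compiled into this one.

**Proposition 7.3 (Beyond DNNF).** *There are affine programs modulo 2, of size polynomial in $n$, whose failure sets require DNNF circuits of size $2^{\Omega(n)}$.*

These two propositions are proved in Appendix F.

## 8 Related Work

***Outcome Logic and probabilistic analysis.*** OL has been extended with symbolic execution [Zilberstein et al. 2024], a relatively complete proof system [Zilberstein 2025], adaptive adversaries [Zilberstein et al. 2025] and oblivious adversaries [Chen et al. 2026]. That work concerns what can be specified and derived. Ours concerns how many outcomes are needed and how to find them.

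Ramalingam [1996] computes exact frequencies of dataflow facts for bi-distributive problems. Proposition 7.2 explains why we must approximate. Sankaranarayanan et al. [2013] bound probabilities using finitely many paths, with additive error determined by the unexplored mass.

***Approximate counting.*** FPRASs are known for DNF formulas [Karp et al. 1989], nondeterministic automata [Arenas et al. 2021], and grammars and DNNF circuits [Meel and de Colnet 2026]. Recent preprints simplify and accelerate the last of these (arXiv:2612.23540, arXiv:2612.27744). All of these problems have breadth one, and we do not improve their running times.

Meel and de Colnet's work is the closest to ours. We take from it the bottom-up reuse of dependent samples and the use of a canonical derivation for each input. Our bases generalize their canonical derivations, and our pinnings play the role of their overlaps between derivation trees. They sample all models of a gate at a common rate. That is not enough here, since a caller may depend on an exponentially small fraction of them. Our induction over all pinnings is also close in spirit to the concentration method of Kim and Vu [2000].

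***Sparsification.*** Peeling and sampling by strength come from Nagamochi and Ibaraki [1992] and Benczúr and Karger [1996]. Khanna et al. [2024] extended sparsification to linear codes. Brakensiek and Guruswami [2025] proved that breadth, which they call non-redundancy, governs the existence of sparsifiers for arbitrary set families. Lemmas 4.5 and 4.6 adapt these ideas, and the *existence* of small suites follows from their theorem. Our contribution is to *find* a suite in polynomial time, when the $2^n$ inputs are described only by a program.

Bhattacharyya et al. [2026] approximate total variation distances by reducing weighted sets of feature vectors along a fixed tree. Recursion with nondeterminism provides no such tree, which is why Theorem 4.7 is needed. Pruning partial solutions inside a dynamic program is the method of representative families [Fomin et al. 2016].

## 9 Conclusion

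In a domain of polynomial breadth, recognizing redundant paths is enough to measure bugs. Dropping and reweighting outcomes yields a small suite that bounds every failure probability from both sides, and so supports both uses of Outcome Logic.

The result is theoretical. The exponent of the running time is large, the guarantee holds only with high probability, and recursive programs need a time bound. Making the construction practical, and finding useful fragments of separation logic with small breadth, remain open.

## A Compilation

*Proof of Lemma 4.3.* Put the grammar of nonempty traces into Chomsky normal form, with start symbol $X_0$. For each nonterminal $X$, each $0\le s<t\le T$ and each $0\le i\le j\le n$, create a sum gate $[X;s,t;i,j]$ with scope $\{i+1,\dots,j\}$. It describes positions $s+1,\dots,t$ of a trace. Its children are the following fresh gates.

- For a rule $X\to c$, if $t=s+1$ and $j=i$: a leaf labelled $c$ that reads nothing.
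- For a rule $X\to\mathsf{read}\,v$, if $t=s+1$ and $j=i+1$: a leaf that reads $x_j=v$.
- For a rule $X\to YZ$, and all $s<u<t$ and $i\le k\le j$: the product $[Y;s,u;i,k]\cdot[Z;u,t;k,j]$.

The two factors of a product involve disjoint intervals of positions, so they share no gate.

To account for unread bits, let $\mathsf{Pad}_n$ be an unlabelled leaf that reads nothing. For $j<n$, let $\mathsf{Pad}_j$ be the product of a fresh sum $(x_{j+1}=0)+(x_{j+1}=1)$ with $\mathsf{Pad}_{j+1}$. The root is the sum of all products $[X_0;0,t;0,j]\cdot\mathsf{Pad}_j$, together with $\mathsf{Pad}_0$ if the empty trace is generated.

Delete the gates that have no derivation or are unreachable from the root. If the root is deleted, there are no runs.

The effect of a derivation is its sequence of command labels. Root derivations that read $x$ correspond to parse trees of runs on $x$. Take the tests at each gate to be the preimages of the domain's tests. The breadth bound and the covering oracle are then inherited. A context contributes fixed words $u$ and $v$ on the two sides of its hole, so Definition 3.2 gives the condition in Definition 4.2.

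If there are no procedures, obtain the grammar from a finite automaton. Every binary rule then has the form $X\to Y_aZ$, where $Y_a$ generates only the letter $a$. Consider a hole inside a $Y_a$ gate or a padding gate. All its fillings have the same effect, so the context induces a trivial test. For every other hole, $v$ is empty. Hence a backward domain suffices. ∎

## B Test Families of Bounded Breadth

**Lemma B.1 (Counting Tests).** *A test family of breadth at most $b$ on a finite set $D$ has at most $(|D|+1)^b$ tests.*

*Proof.* For a test $U$, let $S=\mathsf{prune}(D\setminus U)$. Every element outside $U$ is covered by $S$. No element of $U$ is covered, because $U$ misses $S$. So $U$ is determined by a set of at most $b$ elements. ∎

A derivation is determined by the gates and wires that it uses. Each gate therefore has at most $2^N$ derivations, and at most $2^{b(N+1)}$ tests.

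*Proof of Lemma 4.5.* Start a clock at zero, and give each element residual weight $w(e)$. While some residual weight is positive, apply $\mathsf{prune}$ to the elements with positive residual weight. The result $S$ is nonempty, because the whole set is a test. Drain every member of $S$ at unit speed until one of them reaches zero, and then repeat.

Let $\lambda(e)$ be the time at which $e$ reaches zero. Every round exhausts an element, so this takes polynomial time.

Clearly $\lambda(e)\ge w(e)$. Let $U$ be a test containing $e$. Before time $\lambda(e)$, the current set $S$ covers $e$ and hence meets $U$. The residual weight of $U$ thus falls at speed at least one throughout that period, which gives $\lambda(e)\le w(U)$.

Finally, at most $b$ elements are drained at once. So at most $b\theta$ weight has been removed by time $\theta$, which proves (S2). ∎

*Proof of Lemma 4.6.* By (S1), all strengths lie in $[2^{-n},2^\ell]$. By (S2), the elements with strength in $(\theta/2,\theta]$ contribute at most $2b$ to $\sum_e w(e)/\lambda(e)$. Summing over $\theta=2^{-n},\dots,2^\ell$ bounds this sum by $2b(n+\ell+1)$.

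Since $q(e)\le2Kw(e)/\lambda(e)$, the expected number of survivors is at most $M=4Kb(n+\ell+1)$. By the Chernoff bound, more than $2M$ survive with probability at most $\exp(-M/3)\le\exp(-K)$. ∎

## C Concentration

We use Bernstein's inequality. If independent variables $X_i$ have mean zero, satisfy $|X_i|\le M$, and have total variance at most $v$, then

$$\Pr\Big[\big|\textstyle\sum_iX_i\big|>s\Big]\le2\exp\Big(-\frac{s^2}{2v+2Ms/3}\Big).$$

*Proof of Theorem 4.7.* We analyze $\mathsf{Sweep}$ without its aborts, and show at the end that they are unlikely. The *index* of gate $g_t$, and of any derivation of it, is $t$.

**Multipliers.** For a basic derivation $f$ of a non-root gate, let $r(f)=1/q(f)$ if $f$ is a candidate and is kept. Otherwise let $r(f)=0$. Write $\hat w(f)$ for the weight of $f$ as a candidate, or $0$ if it is not a candidate. By induction, every basic derivation $f$ of a gate $g$ satisfies

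$$\hat w(f)=2^{-|\mathsf{sc}(g)|}\prod_{f'\text{ a proper subtree of }f}r(f').\tag{2}$$

**Pinnings.** A *pinning* of a gate $h$ is a set $F$ of derivations that pairwise share no gate and that all occur as proper subtrees of some one derivation of $h$. The members of $F$ have disjoint scopes. The remaining bits of $\mathsf{sc}(h)$ are *free*, and we write $k(F)$ for their number. A pinning is determined by its gates and wires, so there are at most $2^N$ pinnings.

For a test $U$ at $h$, let $\mu(U\mid F)$ be the fraction of assignments $y$ to the free bits such that some derivation in $U$ contains $F$ and reads $y$ on those bits. This derivation need not be basic. Note that $\mu(U\mid\emptyset)=\mu(U)$.

Call $(h,F)$ *active at time $t$* if $h$ and all members of $F$ have index greater than $t$. In that case, for a basic derivation $e$ of $h$ that contains $F$, put

$$w_t(e\mid F)=2^{-k(F)}\prod_{f'}r(f').$$

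The product ranges over the subtrees $f'$ of $e$ that have index at most $t$ and do not lie within a member of $F$. For a function $c$ on the basic derivations of $h$, put

$$Z_t(c,F)=\sum_{e\text{ basic, containing }F}c(e)\,w_t(e\mid F).$$

We write $Z_t(U,F)$ when $c$ is the indicator of $U$. These quantities depend only on the first $t$ thinning steps.

**The invariant.** Let $\gamma=\delta/N$. Let $I_t$ be the statement that, for every $(h,F)$ active at time $t$ and every test $U$ at $h$,

$$Z_t(U,F)\le(b+t\gamma)\,\mu(U\mid F).$$

The right side is at most $2b\,\mu(U\mid F)$.

The statement $I_0$ holds. Indeed, $F$ and an assignment $y$ to the free bits determine the entire input. At most $b$ basic derivations read that input, and they contribute only if $y$ is counted in $\mu(U\mid F)$.

**One step.** Let $1\le t<m$, and condition on a history of the first $t-1$ steps in which $I_{t-1}$ holds. Let $(h,F)$ be active at time $t$, and let $U$ be a test at $h$. Let $c$ be a fixed function with values in $[0,1]$ that vanishes outside $U$. Put $\alpha=\mu(U\mid F)$. We claim that

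$$\Pr\big[\,|Z_t(c,F)-Z_{t-1}(c,F)|>\gamma\alpha\,\big]\le2\exp\big(-\gamma^2K/(19b^3)\big).\tag{3}$$

If $\alpha=0$, both sums vanish. Let $g=g_t$. If no derivation of $h$ containing $F$ uses $g$ outside the members of $F$, then the two sums are equal.

Otherwise, $F\cup\{f\}$ is a pinning for every derivation $f$ of $g$. To see this, take a derivation that contains $F$ and uses $g$ outside it. No member of $F$ lies below $g$, because their indices exceed $t$. So we may substitute $f$ at $g$. The resulting pinning is active at time $t-1$.

Each derivation uses $g$ at most once. If a basic $e$ contains $F\cup\{f\}$, then (2) gives

$$w_{t-1}(e\mid F)=\hat w(f)\,w_{t-1}(e\mid F\cup\{f\}),$$

and step $t$ multiplies this by $r(f)$. Summing over the candidates $f$ at $g$, we obtain

$$Z_t(c,F)-Z_{t-1}(c,F)=\sum_fa_f\,(r(f)-1),\qquad a_f=\hat w(f)\,Z_{t-1}(c,F\cup\{f\}).$$

The numbers $a_f$ are fixed by the history. The $r(f)$ are independent and have mean one. Two applications of $I_{t-1}$ give

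$$\sum_fa_f\le Z_{t-1}(U,F)\le2b\alpha,\qquad a_f\le2b\,\hat w(f)\,\mu(U\mid F\cup\{f\}).\tag{4}$$

We now bound the last factor. Let $z$ be an assignment to the free bits outside $\mathsf{sc}(g)$. Let $U_z$ be the union of the sets $\{f\mid\kappa[f]\in U\}$, over all contexts $\kappa$ of $h$ that have their hole at $g$, contain $F$, and read $z$. Then $U_z$ is a test at $g$. For uniformly random $z$, the definitions give

$$\mu(U\mid F\cup\{f\})=\mathbb E_z\,[f\in U_z],\qquad\mathbb E_z\,\mu(U_z)\le\alpha.$$

By (S1), and by $I_{t-1}$ applied to $(g,\emptyset)$,

$$\lambda(f)\,[f\in U_z]\ \le\ \hat w(U_z)\ =\ Z_{t-1}(U_z,\emptyset)\ \le\ 2b\,\mu(U_z).$$

Averaging over $z$ yields

$$\lambda(f)\,\mu(U\mid F\cup\{f\})\le2b\alpha.\tag{5}$$

Candidates with $q(f)=1$ contribute nothing to the increment. For the others, (1), (4) and (5) give

$$\frac{a_f}{q(f)}\ \le\ \frac{2b\,\lambda(f)\,\mu(U\mid F\cup\{f\})}{K}\ \le\ \frac{4b^2\alpha}{K}=:M.$$

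Each summand therefore has absolute value at most $M$, and variance at most $a_f^2/q(f)\le Ma_f$. By (4), the total variance is at most $8b^3\alpha^2/K$. Bernstein's inequality with $s=\gamma\alpha$ proves (3), since $16b^3+\frac83\gamma b^2\le19b^3$.

**All steps.** At each step, apply (3) to the indicators of all tests, with all active pinnings. Apply it also to the given pairs $(c,V)$, with the empty pinning of the root. This makes at most $2N\cdot2^{N+b(N+1)}$ events per step. If $I_{t-1}$ holds and none of them occurs, then $I_t$ holds.

Consider the first step at which one of these events occurs. By the choice of $K$, the probability that there is such a step is at most

$$4N^2\,2^{N+b(N+1)}\exp(-6bN)\,\eta\ \le\ \eta/2.$$

While $I_{t-1}$ holds, the candidates at $g_t$ weigh at most $2b$, because the set of all derivations is a test. By Lemma 4.6, aborts therefore add at most $N\exp(-K)\le\eta/2$ to the failure probability.

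Outside these events, each given pair satisfies

$$|Z_{m-1}(c,\emptyset)-Z_0(c,\emptyset)|\le N\gamma\,\mu(V)=\delta\,\mu(V).$$

By (2), these are the two sums in the theorem. ∎

## D Suites for Circuits

*Proof of Theorem 4.8.* All tests and derivations in this proof are at the root, and we write $B(x)$ for the root basis.

**Step 1: Selecting a derivation for each input.** Run $\mathsf{Sweep}(1/2,\eta/3)$, and call its output $w$. By Lemma 4.4, a test $U$ contains between $2^n\mu(U)$ and $2^nb\,\mu(U)$ basic derivations. By Lemma B.1, we may apply Theorem 4.7 to the indicators of all tests. With probability at least $1-\eta/3$, every test satisfies

$$\tfrac12\,\mu(U)\le w(U)\le2b\,\mu(U).\tag{6}$$

Assume this, and compute strengths $\lambda$ for $w$. For each power of two $\theta\in[2^{-n},4b]$, let $S_\theta$ be the set of output derivations with strength greater than $\theta$. Let $V_\theta$ be the union of all tests that miss $S_\theta$.

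The sets $V_\theta$ are tests, and they increase with $\theta$. A derivation belongs to $V_\theta$ iff it is not covered by $S_\theta$, which the oracle decides. The largest $V_\theta$ contains every derivation, since all strengths are at most $2b$. As $V_\theta$ misses $S_\theta$, (S2) and (6) give

$$\mu(V_\theta)\le2\,w(V_\theta)\le2b\theta.$$

If $B(x)\ne\emptyset$, take the least $\theta$ such that $B(x)$ meets $V_\theta$. Let $e_x$ be the first member of $B(x)\cap V_\theta$. It is computable from $x$ in polynomial time.

Now let $U$ be a test with $\mu(U)>0$, so that $\mu(U)\ge2^{-n}$. Let $\theta(U)$ be the least power of two that is at least $2b\,\mu(U)$. By (6), $w(U)\le\theta(U)$. Hence $U$ misses $S_{\theta(U)}$ by (S1), and so $U\subseteq V_{\theta(U)}$. For $x\in\mathsf{Fail}(U)$, Lemma 4.4 says that $B(x)$ meets $U$. We conclude that

$$e_x\in V_{\theta(U)}\ \text{ for all }x\in\mathsf{Fail}(U),\qquad\mu(V_{\theta(U)})\le8b^2\mu(U).\tag{7}$$

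**Step 2: Weighting the inputs.** Run $\mathsf{Sweep}(\varepsilon/(24b^2),\eta/3)$ with fresh randomness, and call its output $w'$. Put $\nu'(x)=w'(e_x)$, or $0$ if $B(x)$ is empty. The support of $\nu'$ is found by checking each output derivation.

Let $c_U$ be the indicator of $\{e_x\mid x\in\mathsf{Fail}(U)\}$. By (7), it vanishes outside $V_{\theta(U)}$. The pairs $(c_U,V_{\theta(U)})$ are fixed before the second sweep, and

$$\sum_ec_U(e)\,w'(e)=\nu'(\mathsf{Fail}(U)),\qquad2^{-n}\sum_ec_U(e)=\mu(U).$$

Theorem 4.7 and (7) show that these differ by at most $\varepsilon\mu(U)/3$ for every $U$, except with probability $\eta/3$. Tests with $\mu(U)=0$ have no failing inputs. So $\nu'$ is an $(\varepsilon/3)$-suite of polynomial size. Its nonzero weights are at least $2^{-n}$, and their total is at most $2$.

**Step 3: Reducing the size.** On the support of $\nu'$, the sets $\mathsf{Fail}(U)$ form a test family. A set $Y$ of inputs covers $x$ iff $\bigcup_{y\in Y}B(y)$ covers every member of $B(x)$, so covering is decidable.

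This family has breadth at most $b$. Indeed, suppose that each of $x_1,\dots,x_k$ fails a test $U_i$ that the others do not fail. Choosing one derivation from each $B(x_i)\cap U_i$ gives an irredundant set of size $k$. By Lemma B.1, the family therefore has at most $2^{b(n+1)}$ tests.

Thin $\nu'$ at rate

$$K'=\left\lceil27\varepsilon^{-2}\big(b(n+1)+\ln(9/\eta)\big)\right\rceil,$$

and call the result $\nu$. Consider a test of $\nu'$-weight $W$. By (1) and (S1), each random contribution to its new weight is at most $W/K'$, and the variance is at most $W^2/K'$. Bernstein's inequality bounds the probability of a deviation above $\varepsilon W/3$ by $2\exp(-\varepsilon^2K'/27)$.

Take a union bound over the tests, and apply Lemma 4.6. Except with probability $\eta/3$, there is no such deviation and $\nu$ has size at most $8K'b(n+2)$. Since $(1+\varepsilon/3)^2\le1+\varepsilon$ and $(1-\varepsilon/3)^2\ge1-\varepsilon$, it is an $\varepsilon$-suite. ∎

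## E Unbounded Loops

**Lemma E.1 (Short Witnesses).** *Over a backward domain of height at most $H$, suppose that an automaton with $s$ states and no empty moves accepts a trace with effect in a test $U$. Then it accepts such a trace of length less than $sH$.*

*Proof.* Take a shortest such trace, and suppose that some state occurs $H+1$ times on an accepting path. List the corresponding suffixes $\pi_1,\dots,\pi_{H+1}$ by increasing length. The effect of some $\pi_j$ is covered by those of its predecessors.

Write the trace as $u\pi_j$. The test $\{\pi\mid u\pi\in U\}$, read on effects, contains $\pi_j$. It therefore contains some $\pi_i$ with $i<j$. Then $u\pi_i$ is a shorter accepted trace with effect in $U$, a contradiction. ∎

*Proof of Theorem 5.2.* Convert $C$ into such an automaton with $s$ states. By Lemma E.1, $\mu_\infty(U)$ is either zero or at least $2^{-sH}$. Put

$$n=\tau\big(sH+\lceil\log_2(2/\varepsilon)\rceil\big),\qquad T=s(n+1)H.$$

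For a fixed $x\in\{0,1\}^n$, the traces that read a prefix of $x$ are accepted by an automaton with $s(n+1)$ states. By Lemma E.1, the time bound $T$ loses no failure among them.

Traces that read more than $n$ bits account for probability at most $2^{-sH}\varepsilon/2$. Hence $(1-\varepsilon/2)\,\mu_\infty(U)\le\mu(U)\le\mu_\infty(U)$. Apply Theorem 3.4 with $b=H$ and accuracy $\varepsilon/2$. ∎

## F Lower Bounds

*Proof of Proposition 7.2.* Given a DNF formula with $m$ terms, use variables $y_1,\dots,y_m$, initially $1$. On reading each bit, set $y_j:=0$ for every term $j$ that the bit falsifies. The postcondition $\bigwedge_jy_j=0$ fails exactly on the satisfying assignments. This proves part 1. The probability of not failing is zero iff the formula is a tautology, which proves part 2.

For part 3, choose the assignment nondeterministically instead. Then read $\lceil\log_2m\rceil$ bits as an index $j$. Set $y:=y_j$, or $y:=0$ if $j$ is out of range, and use the postcondition $y=0$. The best scheduler maximizes the number of satisfied terms, and relative error $1/(3m)$ determines that number. With the terms $x_u\wedge\neg x_v$ and $\neg x_u\wedge x_v$ for each edge $uv$ of a graph, it is the size of a maximum cut.

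For part 4, start from $y=0$ and add $a_i$ to $y$ when the $i$th bit is $1$. The postcondition $y\ne\theta$ fails with positive probability iff some subset of the $a_i$ sums to $\theta$. ∎

*Proof of Proposition 7.3.* Call a partition of the $n$ bits *balanced* if both parts have at least $n/3$ bits. Bova et al. [2016] show that the models of a DNNF circuit of size $s$ are a union of at most $s$ rectangles, each over some balanced partition.

Choose coefficients $a_{ij}\in\mathbb F_2$ for $j<i$ uniformly at random. For a fixed balanced partition, the matrix of coefficients across it has rank at most $n/10$ with probability at most $2^{n^2/10-2n^2/9}$. For large $n$, we can therefore fix coefficients for which every such matrix has rank greater than $n/10$.

The program starts with all variables zero. If bit $i$ is $1$, it executes $y:=y+\sum_{j<i}a_{ij}y_j$ and then $y_i:=1$. The postcondition $y=0$ fails iff $\sum_{j<i}a_{ij}x_ix_j=1$. This is a nonzero multilinear polynomial of degree two, so at least $2^{n-2}$ inputs fail.

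Let $R\times R'$ be a rectangle of failing inputs, and let $M$ be the matrix across its partition. For $u,u_0\in R$ and $v,v_0\in R'$, adding the polynomial's values at the four corners gives $(u-u_0)^{\mathsf T}M(v-v_0)=0$. The dimensions of the affine spans of $R$ and $R'$ thus sum to at most $n-\operatorname{rank}M$. Each rectangle has at most $2^{9n/10}$ elements, so $s\ge2^{n/10-2}$. ∎
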